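# Jucys–Murphy polynomials and the Geck–Rouquier basis in the classical types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lascoux expanded the relative norms of elementary symmetric polynomials in the Jucys–Murphy elements in the Geck–Rouquier basis of the centre of the Hecke algebra. We extend his theorem to all polynomials. For symmetric polynomials the answer is given by one explicit involution, independent of the rank, whose top-degree part comes from the operator $\nabla$. We also give a closed formula for the Geck–Rouquier elements of type A, and prove a Farahat–Higman theorem for Hecke algebras of types B and D. These results answer questions of Francis and Wang.

## 1. Introduction

### 1.1 Notation

Put $Q=q-q^{-1}$, $t=q^2$ and $[k]=(q^k-q^{-k})/Q$. We write $H_n$ for one of two algebras.

* **Type A:** the Hecke algebra of $W_n=\mathfrak S_n$ over $\mathbb Z[Q]$, with generators $T_1,\dots,T_{n-1}$ and $T_i^2=QT_i+1$. Put $L_1=1$ and $\varphi(z)=z-1$.
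* **Type B:** the Hecke algebra of the signed permutation group $W_n$ over $\mathbb Z[P,Q]$, with a further generator $T_0$ and $T_0^2=PT_0+1$. Put $L_1=T_0$ and $\varphi(z)=z^2-Pz-1$.

Let $r=\deg\varphi$. We extend scalars when needed. The Jucys–Murphy elements are defined by $L_{i+1}=T_iL_iT_i$. They commute, $L_n$ commutes with $H_{n-1}$, and $f(L)=f(L_1,\dots,L_n)$ is central for every symmetric function $f\in\Lambda$.

Let $\tau$ be the trace with $\tau(T_uT_v)=\delta_{u,v^{-1}}$, and let $*$ be the anti-involution $T_w\mapsto T_{w^{-1}}$. The Geck–Rouquier basis $(\Gamma_C)$ of the centre is indexed by conjugacy classes. The coefficient of $\Gamma_C$ in a central element $h$ is $\tau(hT_w)$, for any $w$ of minimal length in $C$. In type A we write $\Gamma_\lambda$ for the class of cycle type $\lambda\vdash n$.

A composition $K\models n$ cuts $\{1,\dots,n\}$ into $\ell(K)$ consecutive blocks. Let $I(K)$ be the set of $i$ such that $i$ and $i+1$ lie in the same block. Let $\zeta_K=\prod_{i\in I(K)}T_i$, with factors in increasing order. In type A define
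$$\Psi(h)=\sum_{K\models n}Q^{\ell(K)-n}\,\tau(h\zeta_K)\,M_K\qquad(h\in H_n),$$
where $M_K$ is the monomial quasisymmetric function. Then $\Psi(\Gamma_\lambda)=Q^{\ell(\lambda)-n}m_\lambda$, so on the centre $\Psi$ records the Geck–Rouquier expansion.

For $J=(j_1,\dots,j_m)\models n$, the relative norm of $h\in H_J=H_{j_1}\otimes\dots\otimes H_{j_m}$ is $N_J(h)=\sum_wT_whT_w^*$. The sum is over minimal representatives of $\mathfrak S_n/\mathfrak S_J$.

We use the notation of [Mac] for symmetric functions. In plethystic brackets, $q$ and $t$ are treated as letters.

### 1.2 Previous results

By the Pieri rule, Lascoux's main theorem [La, Theorem 9] is equivalent to
$$\Psi\bigl(N_J(e_{k_1}(L)\otimes\dots\otimes e_{k_m}(L))\bigr)=\prod_{s=1}^m h_{k_s}e_{j_s-k_s}.\tag{1}$$
His Theorem 6 treats all squarefree monomials in the $L_i$. The main later results are these.

* Wan and Wang [WW] showed that a plethystic twist of $\Psi$ is a ring isomorphism from the sum of the centres to $\Lambda$. Trinh and Williams [TW] extended the two extreme cases of (1) to Weyl groups, as expansions in irreducible characters.
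* Francis and Graham [FG] proved that the $f(L)$, suitably rescaled, span the integral centre in type A. Francis and Jones [FJ] gave a recursive construction of an integral basis from them. Hu, Mathas, Shi and Webster [HMSW] proved the spanning theorem for cyclotomic Hecke algebras with $Q$ invertible.
* In type A, Francis and Wang [FW] showed that the centre is filtered. Méliot [Me] showed that its structure constants are polynomial in $n$. Ryba [Ry] identified the resulting stable algebra with $\Lambda$ over the integer-valued polynomials.
* Bastidas et al. [BB+] computed the coefficient of one class, the long cycle, in symmetric polynomials in the Jucys–Murphy elements.

Francis and Wang asked for an explicit expression for $\Gamma_\lambda$ [FW, Question 3.3]. Both [WW] and [Ry] record that none is known. They also asked for top-degree structure constants (Question 3.4), whether reflection length filters the centre in other types (Question 3.7), and for a cyclotomic version of their theory, singling out type B (Question 3.8).

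### 1.3 New results

Let $c(\mu)=\sum_{(i,j)\in\mu}(j-i)$. Define a basis $(\sigma_\mu)$ of $\Lambda_{\mathbb Q(q)}$ and a linear map $\Theta$ by
$$\sigma_\mu=s_\mu\Bigl[\frac1{1-t}+(t^{-1}-1)X\Bigr],\qquad \Theta\sigma_\mu=t^{-c(\mu)}\sigma_{\mu'}.$$
Since $c(\mu')=-c(\mu)$, the map $\Theta$ is an involution. It preserves the filtration by degree. Put $\mathbf e=\sum_{k\ge0}e_k$, and write $\{g\}_j$ for the component of $g$ of degree $j$.

**Theorem 1** (type A).

(a) For all $f_1,\dots,f_m\in\Lambda$,
$$\Psi\bigl(N_J(f_1(L)\otimes\dots\otimes f_m(L))\bigr)=\prod_{s=1}^m\{\mathbf e\cdot\omega\Theta f_s\}_{j_s}.$$

(b) The coefficients of $\omega\Theta m_\mu$ in the monomial basis lie in $\mathbb N[Q^2]$. Hence $\Theta$ is an involution of $\Lambda_{\mathbb Z[Q^2]}$. Moreover $\Theta e_k=e_k$.

(c) Conversely, $\Gamma_\lambda=Q^{\ell(\lambda)-n}(\Theta\omega m_\lambda)(L)$ for every $\lambda\vdash n$.

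Lascoux's formula (1) is the case $f_s=e_{k_s}$.

The next theorem removes the symmetry assumption and includes type B. Let
$$\Omega(u)=\Bigl(1-\frac{Q^2u}{(1-u)^2}\Bigr)^{-1}\in\mathbb N[Q^2][[u]].$$
For $K\models n$ and a polynomial $F(z_1,\dots,z_n)$, define the constant term
$$\mathcal I_K(F)=\operatorname{CT}\ F(z)\prod_{i}\frac1{\varphi(z_i)}\prod_{i<j}\Omega(z_i/z_j)\prod_{i\in I(K)}\frac1{1-z_i/z_{i+1}}.$$
The factors after $F$ are expanded as power series in $z_1^{-1},z_1/z_2,\dots,z_{n-1}/z_n$. Their coefficients lie in $\mathbb N[P,Q^2]$, so no cancellation occurs when $F$ is a monomial.

For a set $S$ of positions, let $K\setminus S$ be the composition obtained by deleting these positions and any empty blocks. Let $F_S$ be obtained by setting $z_i=0$ for $i\in S$ and renumbering the other variables in order.

**Theorem 2.**

(a) In types A and B, for every polynomial $F$ and every $K\models n$,
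$$\tau(F(L)\zeta_K)=Q^{n-\ell(K)}\sum_S\mathcal I_{K\setminus S}(F_S),$$
where $S$ runs over all sets of first positions of blocks of $K$.

(b) In type A, $\Psi(N_J(h_1\otimes\dots\otimes h_m))=\Psi(h_1)\cdots\Psi(h_m)$ for all $h_s\in H_{j_s}$, central or not.

Together these extend [La, Theorem 6] to arbitrary nonnegative exponents.

For $1\le j\le i$ put $b_{i,j}=T_{i-1}T_{i-2}\cdots T_j$, with $b_{i,i}=1$. Let $\mathcal B_K$ be the family of all products $\prod_{i\in I(K)}b_{i,j_i}$ with $1\le j_i\le i$, the factors being in increasing order of $i$.

**Theorem 3** (type A). For every $\lambda\vdash n$,
$$\Gamma_\lambda=\sum_{K}\ \sum_{b\in\mathcal B_K}b^*\zeta_K\,b,$$
where $K$ runs over the distinct rearrangements of $\lambda$.

Setting $Q=0$ shows that this sum contains exactly one positive braid for each permutation of cycle type $\lambda$. This answers Question 3.3 of [FW]. The case $\lambda=(n)$ is due to Jones [Jo].

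To compare different ranks, label each class by a partition $\nu$.

* In type A, a $k$-cycle contributes a part $k-1$.
* In type B, a positive $k$-cycle contributes $2k-2$ and a negative $k$-cycle contributes $2k-1$.

Zero parts are dropped. Write $\Gamma\langle\nu\rangle\in H_n$ for the Geck–Rouquier element with label $\nu$, or $0$ if $W_n$ has no such class. Let $\mathcal R$ be the ring of integer-valued polynomials in $n$.

**Theorem 4** (types B and D).

(a) In type B there are $k_{\lambda\mu}^\nu\in\mathcal R[P,Q]$ such that, for all $n$,
$$\Gamma\langle\lambda\rangle\,\Gamma\langle\mu\rangle=\sum_{|\nu|\le|\lambda|+|\mu|}k_{\lambda\mu}^\nu(n)\,\Gamma\langle\nu\rangle .$$
If $|\nu|=|\lambda|+|\mu|$, then $k_{\lambda\mu}^\nu$ is independent of $n$ and of $P$.

(b) The filtered $\mathcal R[P,Q^{\pm1}]$-algebra with these structure constants is isomorphic to $\mathcal R[P,Q^{\pm1}]\otimes\Lambda$, compatibly with the evaluations $f\mapsto f(L)$.

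(c) Part (a) holds in type D, with $P=0$ and labels having an even number of odd parts. If a class splits in $D_n$, then $\Gamma\langle\nu\rangle$ means the sum of its two Geck–Rouquier elements. For each $\nu$ this happens for at most one $n$.

(d) Reflection length does not define an algebra filtration on the centre in type $B_3$, even when $P=Q$.

Parts (a) and (b) give the type B generalization requested in Question 3.8. Part (d) answers Question 3.7 negatively, in the case where a positive answer was expected. For group algebras of wreath products, see Wang [W].

Finally, define $\nabla s_\mu[X/(1-t)]=t^{c(\mu)}s_\mu[X/(1-t)]$. This is the Bergeron–Garsia operator [BG] at parameters $(t,t^{-1})$. Let $\nabla^*$ be its adjoint for the Hall scalar product.

**Corollary 5** (type A).

(a) The functions $g_\nu=\nabla^*m_\nu$ form a basis of $\Lambda_{\mathbb Z[Q^2]}$. For $|\nu|=|\lambda|+|\mu|$, the coefficient of $\Gamma\langle\nu\rangle$ in $\Gamma\langle\lambda\rangle\Gamma\langle\mu\rangle$ equals the coefficient of $g_\nu$ in $g_\lambda g_\mu$.

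(b) Let $n\ge2$, and let $\alpha^1,\dots,\alpha^s\vdash n$ have lengths $\ell_i$ with $\sum_i(n-\ell_i)=n-1$. The coefficient of $\Gamma_{(n)}$ in $\Gamma_{\alpha^1}\cdots\Gamma_{\alpha^s}$ is
$$[n]^{s-1}\prod_{i=1}^s\frac{m_{\alpha^i}(q^{\ell_i-1},q^{\ell_i-3},\dots,q^{1-\ell_i})}{[\ell_i]}.$$

Part (a) is the Hecke analogue of [Mac, I.7, Example 25], whose absence is noted in [WW]. It determines the constants in Question 3.4. Part (b) deforms the cactus formula of Goulden and Jackson [GJ]. Its sum over all $\alpha^i$ of prescribed lengths was found in [BB+].

## 2. Results used from the literature

**(F1) The cocentre** ([GR]; [GP, §§3.2, 8.2]). Any element of a finite Coxeter group can be brought to minimal length in its class by conjugations by simple reflections, none of which increases length.

The image of $T_w$ in $H/[H,H]$ is the same for all $w$ of minimal length in a class. These images form a basis, and $(\Gamma_C)$ is the dual basis of the centre with respect to $\tau$. The coefficients of $\Gamma_C$ in the basis $(T_w)$ lie in $\mathbb N[P,Q]$, and $\Gamma_C$ becomes the class sum at $P=Q=0$.

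**(F2) Minimal representatives** ([GP, §3.4]). In type A, $\zeta_K=T_w$ for an element $w$ of minimal length among those of cycle type $K$.

In type B, let $K$ list the negative cycle lengths of a class in increasing order, followed by the positive cycle lengths in decreasing order. Let $U$ be the set of first positions of the negative blocks. Then $\bigl(\prod_{i\in U}L_i\bigr)\zeta_K=T_w$ for an element $w$ of minimal length in that class.

**(F3) Characters in type A.** Over $\mathbb Q(q)$, the algebra $H_n$ is split semisimple. The element $f(L)$ acts in the irreducible representation $\lambda$ by $f[B_\lambda]$, where $B_\lambda=\sum_{(i,j)\in\lambda}t^{j-i}$. Ram's formula [Ra, Theorem 4.14] reads
$$Q^{-\ell(\mu)}h_\mu[(q-q^{-1})X]=\sum_{\lambda\vdash n}\chi^\lambda(\zeta_\mu)s_\lambda[X].$$

**(F4) The Hopf link identity** ([Z], [ORV]; see also [WY, (2.3)]). With $\rho=1/(1-t)$,
$$s_\lambda[\rho]\ s_\mu\Bigl[\sum_{j\ge1}t^{\,j-1-\lambda'_j}\Bigr]=t^{-c(\mu)}\sum_\nu t^{-|\nu|}s_{\lambda/\nu}[\rho]\,s_{\mu'/\nu}[\rho].$$
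Our use of this identity was suggested by its two-parameter analogue in [GHT].

## 3. Proof of Theorem 2

Let $E_n:H_n\to H_{n-1}$ fix $T_w$ for $w\in W_{n-1}$ and kill the other $T_w$. It is a map of $H_{n-1}$-bimodules, and $\tau E_n=\tau$.

Recursions of the following kind are familiar as bubble slides in the quantum Heisenberg category [BSW]. Kernels similar to that of $\mathcal I_K$ occur in [GN]. We give a direct proof.

**Lemma 6.** Put $\Phi_n(z)=\sum_{b\ge1}E_n(L_n^b)z^{-b}$. Then
$$\Phi_n(z)=\frac1{\varphi(z)}\prod_{i<n}\Omega(L_i/z),\qquad \sum_{b\ge1}E_n(L_n^bT_{n-1})z^{-b}=\frac{Q\,\Phi_n(z)}{1-L_{n-1}/z}\quad(n\ge2).$$

*Proof.* The equality $\Phi_1=1/\varphi$ is immediate in type A. In type B it follows from $\tau(T_0)=0$ and the quadratic relation.

Let $n\ge2$, and write $s=s_{n-1}$, $T=T_{n-1}$, $x=L_{n-1}$, $y=L_n$ and $u=x/z$. We first show that
$$E_n(ThT)=E_{n-1}(h)\qquad(h\in H_{n-1}).\tag{2}$$
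If $w\in W_{n-2}$, then $TT_wT=T_w(1+QT)$, which projects to $T_w$. If $w\in W_{n-1}\setminus W_{n-2}$, then $TT_wT$ is a combination of $T_{sws}$ and $T_{sw}$. Neither $sws$ nor $sw$ fixes $n$, so both terms project to $0$. This proves (2).

From $yT=Tx+Qy$, induction on $b$ gives
$$y^bT=Tx^b+Q\sum_{j=1}^bx^{b-j}y^j.\tag{3}$$
Applying $E_n$ proves the second formula of the lemma.

Multiply (3) on the right by $T$ and cancel $Qy^bT$ from both sides. For $b\ge1$ this gives
$$y^b=Tx^bT+Q\sum_{j=1}^{b-1}x^{b-j}y^jT.$$
Apply $E_n$, and use (2) and the second formula:
$$\Phi_n=\Phi_{n-1}+\frac{Q^2u}{(1-u)^2}\Phi_n.$$
Hence $\Phi_n=\Omega(u)\Phi_{n-1}$. ∎

*Proof of Theorem 2(a).* We use induction on $n$, the case $n=0$ being trivial. We may assume $F=F'(z_1,\dots,z_{n-1})z_n^b$. Let $K'=K\setminus\{n\}$, so that $\zeta_K=\zeta_{K'}T_{n-1}^\epsilon$. Here $\epsilon=0$ if $n$ starts a block, and $\epsilon=1$ otherwise. Since $L_n$ commutes with $H_{n-1}$ and $\tau$ is a trace,
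$$\tau(F(L)\zeta_K)=\tau\bigl(E_n(L_n^bT_{n-1}^\epsilon)\,F'(L)\,\zeta_{K'}\bigr).$$
By Lemma 6, $E_n(L_n^bT_{n-1}^\epsilon)=\delta_{\epsilon,0}\delta_{b,0}+Q^\epsilon G(L)$, where $G$ is the polynomial
$$G(z_1,\dots,z_{n-1})=\operatorname{CT}_{z_n}\ \frac{z_n^b}{\varphi(z_n)}\,(1-z_{n-1}/z_n)^{-\epsilon}\prod_{i<n}\Omega(z_i/z_n).$$

Apply the induction hypothesis to $GF'$. Setting $z_i=0$ in $G$ removes exactly the factors containing $z_i$, so we obtain the terms with $n\notin S$. Applying it to $\delta_{\epsilon,0}\delta_{b,0}F'$ gives the terms with $n\in S$. ∎

Counting degrees gives a fact that we use repeatedly.

**(D)** Let $F$ be homogeneous. If $\deg F<r|K|$, then $\mathcal I_K(F)=0$. If $\deg F=r|K|$, then each $\varphi(z_i)$ in $\mathcal I_K(F)$ may be replaced by $z_i^r$.

*Proof of Theorem 2(b).* Let $v,w$ run over minimal coset representatives, and write $\zeta_KT_w=\sum_vT_v\,y_{v,w}$ with $y_{v,w}\in H_J$. For $h\in H_J$,
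$$\tau(N_J(h)\zeta_K)=\sum_w\tau(T_w^*\zeta_KT_wh)=\sum_w\tau(y_{w,w}h).$$

Encode $w$ by the word $a_1\cdots a_n$, where $a_i$ is the index of the block of $J$ containing $w^{-1}(i)$. Then
$$T_iT_w=\begin{cases}T_{s_iw}&a_i<a_{i+1},\\ T_wT_{w^{-1}(i)}&a_i=a_{i+1},\\ T_{s_iw}+QT_w&a_i>a_{i+1}.\end{cases}$$
Only $T_i$ can change the multiset $\{a_1,\dots,a_i\}$, and it occurs at most once in $\zeta_K$. So a term in which the word changes at some step cannot contribute to $y_{w,w}$. Therefore $y_{w,w}=0$ unless the word is weakly decreasing on every block of $K$.

Such words correspond to matrices of nonnegative integers with row sums $J$ and column sums $K$: entry $(s,l)$ counts the letters $s$ in block $l$. Let $K^s$ be row $s$ with its zeros deleted. Each strict descent inside a block contributes a factor $Q$, so
$$y_{w,w}=Q^{\sum_s\ell(K^s)-\ell(K)}\ \zeta_{K^1}\otimes\dots\otimes\zeta_{K^m}.$$
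Consequently
$$Q^{\ell(K)-n}\tau\bigl(N_J(h_1\otimes\dots\otimes h_m)\zeta_K\bigr)=\sum_{\text{matrices}}\ \prod_sQ^{\ell(K^s)-j_s}\tau(h_s\zeta_{K^s}).$$
The right side is the coefficient of $X_1^{K_1}X_2^{K_2}\cdots$ in $\prod_s\Psi(h_s)$. ∎

## 4. Proof of Theorem 1

**(a)** By Theorem 2(b), it suffices to prove
$$\sum_{n\ge0}\Psi(f(L_1,\dots,L_n))=\mathbf e\cdot\omega\Theta f.\tag{4}$$

Put $Y=(1-t)X$. By (F3),
$$\sum_{\mu\vdash n}Q^{\ell(\mu)-n}\chi^\lambda(\zeta_\mu)m_\mu=Q^{-n}s_\lambda[(q-q^{-1})X],$$
which is a scalar multiple of $s_{\lambda'}[Y]$. The trace $\tau$ is a linear combination of the $\chi^\lambda$. Hence there are scalars $d_\lambda$, independent of $f$, such that
$$\Psi(f(L))=\sum_{\lambda\vdash n}d_\lambda\,f[B_\lambda]\,s_{\lambda'}[Y].$$
For $f=1$ the left side is $e_n[X]=e_n[\rho Y]$. The dual Cauchy identity then gives $d_\lambda=s_\lambda[\rho]$.

By linearity we may take $f=\sigma_\mu$. Summing over the columns of $\lambda$ gives
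$$\rho+(t^{-1}-1)B_\lambda=\sum_{j\ge1}t^{\,j-1-\lambda'_j}.$$
So $d_\lambda\sigma_\mu[B_\lambda]$ is the left side of (F4), and the left side of (4) equals
$$t^{-c(\mu)}\sum_\nu t^{-|\nu|}s_{\mu'/\nu}[\rho]\sum_\lambda s_{\lambda/\nu}[\rho]\,s_{\lambda'}[Y].$$
By the skew Cauchy identity, the inner sum is $\mathbf e\cdot s_{\nu'}[Y]=\mathbf e\cdot\omega(s_\nu[Y])$. Since $t^{-1}Y=(t^{-1}-1)X$, the whole expression is
$$\mathbf e\cdot\omega\Bigl(t^{-c(\mu)}\sum_\nu s_{\mu'/\nu}[\rho]\,s_\nu[(t^{-1}-1)X]\Bigr)=\mathbf e\cdot\omega\bigl(t^{-c(\mu)}\sigma_{\mu'}\bigr).$$
This proves (4).

**(b)** The adjoint of multiplication by $\mathbf e$ is the ring homomorphism $h_k\mapsto h_k+h_{k-1}$. Pair (4) with $h_K$ and use Theorem 2(a):
$$\sum_S\langle\omega\Theta f,h_{K\setminus S}\rangle=\sum_S\mathcal I_{K\setminus S}(f).$$
Induction on $|K|$ gives $\langle\omega\Theta f,h_K\rangle=\mathcal I_K(f)$. That is,
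$$\omega\Theta f=\sum_\nu\mathcal I_\nu(f)\,m_\nu.\tag{5}$$
Positivity and integrality follow.

Now take $f=e_k$. If $|\nu|<k$, then $e_k$ vanishes in $|\nu|$ variables. If $|\nu|>k$, then $\mathcal I_\nu(e_k)=0$ by (D). If $|\nu|=k$, then $\mathcal I_\nu(e_k)=1$ by (D). Hence $\omega\Theta e_k=h_k$, that is, $\Theta e_k=e_k$.

**(c)** For $f=\Theta\omega m_\lambda$, formula (4) gives $\Psi(f(L_1,\dots,L_n))=m_\lambda$. The claim follows because $\Psi$ is injective on the centre. ∎

**Example.** Formula (5) gives $\omega\Theta p_2=(1+Q^2)m_2+Q^2m_{11}+m_1$. So for every $n$,
$$\sum_iL_i^2=n+\tbinom n2Q^2+\bigl(2Q+(n-1)Q^3\bigr)\Gamma\langle1\rangle+(Q^2+Q^4)\Gamma\langle2\rangle+Q^4\Gamma\langle1,1\rangle .$$

## 5. Proof of Theorem 3

The idea is to take the adjoint of the strand-by-strand reduction of traces used in [Ra, §5]. The form $(h,g)=\tau(hg^*)$ makes the $T_w$ orthonormal and satisfies $(ah,g)=(h,a^*g)$. Put
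$$G_K=\sum_{b\in\mathcal B_K}b^*\zeta_Kb.$$

For $K\models m-1$, let $K^0$ be obtained by appending a part $1$, and $K^+$ by increasing the last part by $1$. Every composition of $m\ge2$ arises exactly once in this way. Write $b_j=b_{m-1,j}$. The elements of $\mathcal B_K$ lie in $H_{m-2}$, so they commute with $T_{m-1}$. Therefore
$$G_{K^0}=G_K,\qquad G_{K^+}=\sum_{j=1}^{m-1}b_j^*G_KT_{m-1}b_j.\tag{6}$$

**Claim.** Let $1\le m\le n$, let $h\in H_m$, and let $y$ be a product of generators $T_i$ with $i\ge m$. Then
$$hy\equiv\sum_{K\models m}(h,G_K)\,\zeta_K\,y\pmod{[H_n,H_n]}.$$

The case $m=1$ is trivial. For $m\ge2$, the standard basis of $H_m$ consists of the elements $T_v$ and $T_vT_{m-1}b_j$, with $v\in\mathfrak S_{m-1}$ and $1\le j\le m-1$. Write accordingly
$$h=a_0+\sum_ja_jT_{m-1}b_j,\qquad a_0,a_j\in H_{m-1}.$$
Each $b_j$ commutes with $y$. Hence
$$hy\equiv a_0y+\sum_j(b_ja_j)\,T_{m-1}y.$$
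Apply the claim for $m-1$ to each term. By orthonormality and (6), the coefficient of $\zeta_Ky$ is $(a_0,G_K)=(h,G_{K^0})$. The coefficient of $\zeta_KT_{m-1}y=\zeta_{K^+}y$ is
$$\sum_j(b_ja_j,G_K)=\sum_j(a_j,b_j^*G_K)=\sum_j(h,b_j^*G_KT_{m-1}b_j)=(h,G_{K^+}).$$
This proves the claim.

Take $m=n$ and $y=1$, and apply the trace $\tau(\,\cdot\,\Gamma_\lambda)$. By (F1) and (F2), $\tau(h\Gamma_\lambda)=\sum_K(h,G_K)$ for all $h$, where $K$ runs over the rearrangements of $\lambda$. So $\Gamma_\lambda^*=\sum_KG_K$. Finally $\Gamma_\lambda^*=\Gamma_\lambda$ by (F1), because inversion preserves length and cycle type. ∎

## 6. Proof of Theorem 4

Steps 1–4 treat types A and B together. In type A, every block counts as positive and $U=\varnothing$.

**Step 1: the expansion of $f(L)$.** For the class with label $\nu$, take $K$ and $U$ as in (F2), with the fixed points last. The number
$$\eta(\nu)=n-\ell(K)=\sum_i\lfloor\nu_i/r\rfloor$$
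does not depend on $n$. Put $\widetilde\Gamma\langle\nu\rangle=Q^{\eta(\nu)}\Gamma\langle\nu\rangle$ and $z_U=\prod_{i\in U}z_i$. By (F1), (F2) and Theorem 2(a),
$$f(L)=\sum_\nu a_\nu(f)\,\widetilde\Gamma\langle\nu\rangle,\qquad a_\nu(f)=\sum_S\mathcal I_{K\setminus S}(fz_U).\tag{7}$$
Here $S$ runs over sets of first positions of positive blocks, since the other terms vanish.

Let $f\in\Lambda_{\mathbb Z}$ be homogeneous of degree $d$. If exactly $p$ positive blocks do not meet $S$, then
$$r\,|K\setminus S|-|U|=|\nu|+rp.$$
By (D), the corresponding term vanishes unless $d\ge|\nu|+rp$. This has three consequences.

1. If $|\nu|>d$, then $a_\nu(f)=0$.
2. If $|\nu|=d$, only the term with $p=0$ survives. It lies in $\mathbb Z[Q^2]$ and is independent of $n$ and $P$.
3. In general, $a_\nu(f)$ is given by an element of $\mathcal R[P,Q]$, valid whenever the class exists.

For the third point, write the number of fixed points as $n-n_\nu$, with $n_\nu$ depending only on $\nu$. Fix the part of $S$ outside the fixed points. There are $\binom{n-n_\nu}{j}$ ways to leave $j$ fixed points undeleted. They all give the same constant term, which is independent of $n$ and vanishes for $j>d$. From now on, $a_\nu(f)$ denotes the resulting polynomial in $n$.

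**Step 2: the matrix $\mathsf M_d=(a_\nu(m_\mu))_{\nu,\mu\vdash d}$ is unitriangular at $Q=0$.** In the term with $p=0$, the blocks of $K\setminus S$ correspond to the parts of $\nu$. At $Q=0$ we have $\Omega=1$, so the constant term of a monomial factors over these blocks.

On the block for $\nu_i$, an exponent vector $u$ contributes
$$\operatorname{CT}\ z^{u-\gamma}\prod_j(1-z_j/z_{j+1})^{-1}.$$
Here $\gamma=(r,\dots,r)$ for a positive block and $\gamma=(1,2,\dots,2)$ for a negative block. In both cases $|\gamma|=\nu_i$. The contribution is $1$ if $|u|=|\gamma|$ and every initial partial sum of $u$ is at most that of $\gamma$. Otherwise it is $0$.

Thus the $(\nu,\mu)$ entry vanishes unless $\mu$ refines $\nu$. If $\mu=\nu$, each block must carry exactly one nonzero exponent. That exponent must be in the last position, because all entries of $\gamma$ are positive. So the diagonal entries are $1$, and $\det\mathsf M_d\in1+Q^2\mathbb Z[Q^2]$.

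**Step 3: $\det\mathsf M_d=1$.** In type A, $a_\nu(f)=\mathcal I_\nu(f)$ when $\deg f=|\nu|$. By (5), $\mathsf M_d^A$ is the matrix of the top-degree part of $\omega\Theta$. It is invertible over $\mathbb Z[Q^2]$ by Theorem 1(b), so Step 2 gives $\det\mathsf M_d^A=1$.

We reduce type B to type A. For $\kappa\vdash d$, consider the element
$$h=L_1\cdots L_d\,\zeta_\kappa$$
of the type B algebra $H_d$. In Theorem 2(a) for $\tau(f(L)h)$, only $S=\varnothing$ contributes. The leading term of $z/(z^2-Pz-1)$ is $z^{-1}$, the same as that of $1/(z-1)$. So for homogeneous $f$, (D) gives
$$\tau(f(L)h)=\begin{cases}0&\deg f<d,\\ Q^{d-\ell(\kappa)}\,\mathcal I^A_\kappa(f)&\deg f=d.\end{cases}\tag{8}$$
On the other hand, (7) gives
$$\tau(f(L)h)=\sum_\nu\beta_\nu\,a_\nu(f)\big|_{n=d},\qquad \beta_\nu=\tau(\widetilde\Gamma\langle\nu\rangle h)\in\mathbb Z[P,Q].$$

Suppose that $\beta_\nu\ne0$ for some $|\nu|<d$, and let $d'$ be the least such size. Taking $f$ of degree $d'$ in (8) gives a nontrivial linear relation among the rows of $\mathsf M^B_{d'}$. This contradicts Step 2.

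So only the $\nu\vdash d$ contribute when $\deg f=d$. Letting $\kappa$ vary, (8) gives
$$\mathsf M_d^A=\mathsf C\,\mathsf M_d^B$$
for a square matrix $\mathsf C$ over $\mathbb Z[P,Q^{\pm1}]$. Hence $\det\mathsf M_d^B$ is a unit of this ring, that is, $\pm Q^k$. By Step 2 it equals $1$.

**Step 4: proof of (a) and (b).** Extend each $a_\nu$ linearly to $\mathcal R[P,Q]\otimes\Lambda$. By Steps 1 and 3, the matrix $(a_\nu(m_\mu))$ over all partitions is block triangular. Its diagonal blocks are invertible over $\mathbb Z[Q^2]$.

So $\mathcal R[P,Q]\otimes\Lambda$ has a basis $(F_\nu)$ with $a_\mu(F_\nu)=\delta_{\mu\nu}$. Each $F_\nu$ has degree $|\nu|$, and its top-degree part lies in $\Lambda_{\mathbb Z[Q^2]}$. By (7), $F_\nu(L)=\widetilde\Gamma\langle\nu\rangle$ for every $n$. The product formula therefore holds with
$$k_{\lambda\mu}^\nu=Q^{\eta(\nu)-\eta(\lambda)-\eta(\mu)}\,a_\nu(F_\lambda F_\mu)\in\mathcal R[P,Q^{\pm1}].\tag{9}$$

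By Step 1, this vanishes for $|\nu|>|\lambda|+|\mu|$, and it is independent of $n$ and $P$ when equality holds. For all large $n$ its value is a structure constant of the centre over $\mathbb Z[P,Q]$. Hence no negative power of $Q$ occurs. This proves (a).

By (9), the basis $(Q^{-\eta(\nu)}F_\nu)$ of $\mathcal R[P,Q^{\pm1}]\otimes\Lambda$ has structure constants $k_{\lambda\mu}^\nu$. It evaluates to $(\Gamma\langle\nu\rangle)$. This proves (b).

**Step 5: proof of (c).** At $P=0$, the $T_w$ with $w\in D_n$ form the standard basis of the Hecke algebra of type $D_n$ [GP, §10.4]. This subalgebra is the fixed algebra of the automorphism $T_0\mapsto-T_0$. Let $C\subset D_n$ be a class of $B_n$. By (F1) the automorphism fixes $\Gamma_C$, so $\Gamma_C$ is a central element of the subalgebra.

We check that elements of $C$ of minimal $B$-length also have minimal $D$-length $\ell_D$. The conjugations in (F1) do not increase $\ell_D$. Indeed, conjugation by $s_0$ is a diagram automorphism of $D_n$. Conjugation by $s_i$, $i\ge1$, preserves $\ell_B-\ell_D$, which is the number of negative entries. Moreover, all elements of $C$ of minimal $B$-length have the same $\ell_D$. To see this, apply the character $T_0\mapsto1$, $T_i\mapsto q$ to their common image in the cocentre.

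These elements and their $s_0$-conjugates therefore supply minimal representatives of all classes of $D_n$. By (F1), $\Gamma_C$ is the sum of the type D Geck–Rouquier elements for the classes contained in $C$. A class with a fixed point does not split, since its elements commute with a single sign change. Part (c) now follows from (a).

**Step 6: proof of (d).** In $B_3$, take the reflections $u=[1,-3,-2]$, in window notation, and $v=s_2s_1s_0s_1s_2$. Their labels are $(2)$ and $(1)$. Multiply $T_u$ on the right successively by $T_2,T_1,T_0,T_1,T_2$. One of the resulting terms follows the path
$$[1,-3,-2]\to[1,-2,-3]\xrightarrow{\,Q\,}[1,-2,-3]\to w_0\xrightarrow{\,Q\,}w_0\xrightarrow{\,Q\,}w_0,$$
where $w_0=[-1,-2,-3]$. It contributes $Q^3T_{w_0}$ to $T_uT_v$.

By the positivity in (F1), this term cannot cancel in $\Gamma\langle2\rangle\Gamma\langle1\rangle$, even when $P=Q$. Since $w_0$ is alone in its class, $\Gamma_{\{w_0\}}$ occurs in this product. The two factors have reflection length $1$, whereas $w_0$ has reflection length $3$. ∎

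## 7. Proof of Corollary 5

**(a)** The basis dual to $s_\mu[X/(1-t)]$ is $s_\mu[Y]$, so $\nabla^*s_\mu[Y]=t^{c(\mu)}s_\mu[Y]$. The top-degree part of $\sigma_\mu$ is $t^{-|\mu|}s_\mu[Y]$. Hence the top-degree part of $\omega\Theta$ is $(\nabla^*)^{-1}$. By (5),
$$a_\nu(f)=\langle f,\nabla^{-1}h_\nu\rangle\qquad(f\text{ homogeneous of degree }|\nu|).\tag{10}$$
So the top-degree part of $F_\nu$ is $\nabla^*m_\nu=g_\nu$. In type A we have $\eta(\nu)=|\nu|$, and the assertions follow from Step 4 and (9).

**(b)** For $d,k\ge1$, let $A_k$ be the alphabet $q^{k-1}+q^{k-3}+\dots+q^{1-k}$, and put $u_{d,k}=h_d[A_kX]/[k]$. For $f$ homogeneous of degree $d$, we have $\langle f,u_{d,k}\rangle=f[A_k]/[k]$.

Write $A_k=q^{1-k}(1-t^k)/(1-t)$. For $\mu\vdash d$, the value $s_\mu[1-v]$ is $(-v)^j(1-v)$ if $\mu=(d-j,1^j)$, and $0$ if $\mu$ is not a hook. The Cauchy identity gives
$$u_{d,k}=-Q\sum_{j=0}^{d-1}(-1)^jq^{\,d-k(d-1-2j)}\,s_{(d-j,1^j)}[X/(1-t)].$$
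The eigenvalue of $\nabla$ on the $j$-th term is $q^{d(d-1-2j)}$. Therefore
$$\nabla u_{d,k+d}=u_{d,k}.\tag{11}$$

Let $\nu^i$ be the label of $\alpha^i$, and put $d_i=|\nu^i|=n-\ell_i$. Since $h_{n-1}=u_{n-1,1}$, formulas (10) and (11) show that the required coefficient is
$$\Bigl\langle\prod_ig_{\nu^i},\,u_{n-1,n}\Bigr\rangle=\frac1{[n]}\prod_ig_{\nu^i}[A_n].$$
Using (11) again,
$$\frac{g_{\nu^i}[A_n]}{[n]}=\langle m_{\nu^i},\nabla u_{d_i,n}\rangle=\frac{m_{\nu^i}[A_{\ell_i}]}{[\ell_i]}.$$
The outer equality also holds when $d_i=0$. Finally $m_{\nu^i}[A_{\ell_i}]=m_{\alpha^i}[A_{\ell_i}]$, because the product of the letters of $A_{\ell_i}$ is $1$. ∎

For example, the coefficient of $\Gamma_{(5)}$ in $\Gamma_{(3,1,1)}^2$ is
$$[5](Q^2+1)^2=Q^8+7Q^6+16Q^4+15Q^2+5,$$
in agreement with the table in [FW].

## References

* [BB+] J. Bastidas, S. Brauner, M. Guay-Paquet, A. H. Morales, G. Park, F. Saliola, *Factorizations in Hecke algebras I*, arXiv:2506.08883.
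* [BG] F. Bergeron, A. Garsia, *Science fiction and Macdonald's polynomials*, CRM Proc. Lecture Notes 22 (1999).
* [BSW] J. Brundan, A. Savage, B. Webster, *On the definition of quantum Heisenberg category*, Algebra Number Theory 14 (2020).
* [FG] A. Francis, J. Graham, *Centres of Hecke algebras: the Dipper–James conjecture*, arXiv:math/0603314.
* [FJ] A. Francis, L. Jones, *A new integral basis for the centre of the Hecke algebra of type A*, arXiv:0705.1581.
* [FW] A. Francis, W. Wang, *The centers of Iwahori–Hecke algebras are filtered*, Contemp. Math. 478 (2009); arXiv:0803.3361.
* [GHT] A. Garsia, M. Haiman, G. Tesler, *Explicit plethystic formulas for Macdonald q,t-Kostka coefficients*, Sém. Lothar. Combin. 42 (1999).
* [GJ] I. Goulden, D. Jackson, *The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group*, European J. Combin. 13 (1992).
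* [GN] E. Gorsky, A. Neguț, *Refined knot invariants and Hilbert schemes*, J. Math. Pures Appl. 104 (2015).
* [GP] M. Geck, G. Pfeiffer, *Characters of finite Coxeter groups and Iwahori–Hecke algebras*, Oxford, 2000.
* [GR] M. Geck, R. Rouquier, *Centers and simple modules for Iwahori–Hecke algebras*, Progr. Math. 141 (1997).
* [HMSW] J. Hu, A. Mathas, L. Shi, B. Webster, *The center conjecture for cyclotomic Hecke algebras and cohomology of quiver varieties*, arXiv:2610.25101.
* [Jo] L. Jones, *Centers of generic Hecke algebras*, Trans. Amer. Math. Soc. 317 (1990).
* [La] A. Lascoux, *The Hecke algebra and structure constants of the ring of symmetric polynomials*, arXiv:math/0602379.
* [Mac] I. G. Macdonald, *Symmetric functions and Hall polynomials*, 2nd ed., Oxford, 1995.
* [Me] P.-L. Méliot, *Products of Geck–Rouquier conjugacy classes and the Hecke algebra of composed permutations*, arXiv:1009.4285.
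* [ORV] A. Okounkov, N. Reshetikhin, C. Vafa, *Quantum Calabi–Yau and classical crystals*, Progr. Math. 244 (2006); arXiv:hep-th/0309208.
* [Ra] A. Ram, *A Frobenius formula for the characters of the Hecke algebras*, Invent. Math. 106 (1991).
* [Ry] C. Ryba, *Stable centres of Iwahori–Hecke algebras of type A*, arXiv:2207.06319.
* [TW] M.-T. Trinh, N. Williams, *Partial resolutions and noncrossing combinatorics*, arXiv:2601.17293.
* [W] W. Wang, *The Farahat–Higman ring of wreath products and Hilbert schemes*, Adv. Math. 187 (2004).
* [WW] J. Wan, W. Wang, *Frobenius map for the centers of Hecke algebras*, arXiv:1208.4446.
* [WY] J.-F. Wu, J. Yang, *Vertex operators, $\mathbb C^3$ curve and topological vertex*, arXiv:1403.0181.
* [Z] J. Zhou, *A conjecture on Hodge integrals*, arXiv:math/0310282.
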